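\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bU}{\mathbf U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
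\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\exal}{\operatorname{exal}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Extensions and induced deformations]{Extensions of sheaves of algebras and induced deformations of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lunts described the extensions of an admissible sheaf of algebras on a quasiprojective scheme by an exact sequence. He deduced that on a complex flag variety $X$ deformations of $\cO_X$ induce only trivial deformations of $D_X$. We remove the hypotheses from the first result and study the range of the second. On a smooth variety over any field every deformation of $\cO_X$ induces a deformation of $D_X$, and we give a criterion for its triviality. In every positive characteristic the quantum deformation of $G/P$, with $G$ simple of rank at least three, induces a nontrivial deformation unless $G/P$ is a projective space or an odd dimensional quadric. Over $\bbC$ we construct rigid projective varieties with a nontrivial induced deformation of order two. This answers a question of Lunts in the negative.
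\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, a sheaf of $k$-algebras $\cA$ on a space $X$ and an $\cA$-bimodule $\cM$. The square zero extensions of $\cA$ by $\cM$ form a vector space $\exal(\cA,\cM)$. For $\cM=\cA$ they are the first order deformations of $\cA$. Starting from the presheaf theory of Gerstenhaber and Schack \cite{GS}, Lunts \cite{Lu} obtained an exact sequence
\begin{multline}\label{lunts}
\Ext^1_{\cA^e_Y}(\tilde\cA,\tilde\cM)\to H^1(X,\cM)\to\exal(\cA,\cM)\\
\to\Ext^2_{\cA^e_Y}(\tilde\cA,\tilde\cM)\to H^2(X,\cM).
\end{multline}
Here $X$ is a quasiprojective scheme, $Y=X\times X$, and the pair $(\cA,\cM)$ is quasicoherent and admissible.

His main application concerns the sheaf $D_X$ of differential operators. A deformation $\cB$ of $\cO_X$, commutative or not, has its own sheaf of differential operators $D(\cB)$. When this sheaf is a deformation of $D_X$, it is called \emph{induced}. Lunts proved that all induced deformations are trivial if $X=G/B$ is a complex flag variety. We consider three questions.

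\medskip
\noindent{\bf Q1.} Which hypotheses does the sequence \eqref{lunts} need?

\noindent{\bf Q2.} For which flag varieties, over which fields, are all induced deformations trivial?

\noindent{\bf Q3} (\cite[Remark 9.12]{Lu}){\bf.} On a smooth projective variety, is the deformation induced by a purely noncommutative deformation of $\cO_X$ always trivial? In particular, is it enough that $H^1(X,T_X)=0$?
\medskip

The answer to Q1 is that none are needed, if the $\Ext$ groups are taken over $\cA\otimes_k\cA^o$. For an admissible pair on an arbitrary scheme these groups can still be computed on a neighbourhood of the diagonal in $X\times X$ (Theorem \ref{exal}). We also answer negatively the question of \cite[Section 5]{Lu} on the splitting of extensions over an affine scheme.

Next let $X$ be smooth over any field. We show that every deformation $\cB$ of $\cO_X$ induces a deformation of $D_X$. The latter is trivial if and only if $\cB$ can be realized on the trivially deformed sheaf so that it acts on itself by differential operators (Theorem \ref{crit}). This always happens if $H^1(X,D_X)=0$, and so for all $G/P$ in characteristic zero.

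Our main result (Theorem \ref{flag}) concerns Q2 in characteristic $p>0$.

\medskip
\noindent\emph{Let $G$ be simple of rank at least three, and let $X=G/P$ be neither a projective space nor an odd dimensional quadric. Then, for every $p$, the standard quantum deformation of $\cO_X$ induces a nontrivial deformation of $D_X$.}
\medskip

Together with known vanishing theorems this gives, for $p>2$ and $G$ not of type $G_2$,
$$\text{all induced deformations of $D_{G/B}$ are trivial}\iff\operatorname{rk}G\le2 .$$
It also settles Q2 for all $G/P$ outside type $G_2$ when $p>\dim G/P$. We do not settle type $G_2$, type $B_2$ for $p=2$, or odd quadrics of dimension greater than $p$.

The proof compares two rates of growth. If the induced deformation were trivial, a certain local cohomology module would lift to the quantum group at a generic parameter. The lift has finite length, which bounds its growth. The Frobenius morphism produces more sections than this bound allows.

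The answer to Q3 is positive to first order and negative to second order. For every $m\ge4$ we construct a smooth complex projective variety $X$ of dimension $2m+1$ and a deformation $\cB$ of $\cO_X$ over $\bbC[t]/(t^3)$ such that
$$H^1(X,T_X)=0,\qquad D(\cB)\ \text{is a nontrivial deformation of}\ D_X$$
(Theorem \ref{rigid}).

Let us describe the earlier work. Section 3 is formal. Its method is classical for rings (see \cite{CQ}), and obstruction theories for sheaves of algebras are developed in \cite{Ga} and \cite{Hi}. For $\cM=\cA$, Lowen and Van den Bergh \cite{LV} compared Hochschild cohomology with that of the presheaf on an acyclic basis, and they treated $\cO_X$ on quasicompact separated schemes. In characteristic zero most of Section 4 is known in another language. Yekutieli proved that deformations of $\cO_X$ are locally star products \cite{Y2}, and globally so if $H^1(X,D_X)=0$ \cite[Theorem 1.13]{Y1}. Differential operators on analytic star products are studied in \cite{KS} and \cite{ABP}. The proofs below work in every characteristic.

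To our knowledge Theorems \ref{rigid} and \ref{flag} are new. The first was suggested by the nonlocal star product of Astashkevich and Brylinski on the minimal nilpotent orbit \cite{AB}. Closest to the second are the results of Kashiwara and Lauritzen \cite{KL} and of R\k{a}czka \cite{Ra}. They show, respectively, that $Gr(2,5)$ and (for $p>2$) the even quadrics of dimension at least four are not $D$-affine. They do not consider deformations. Torsion in local cohomology obstructs the lifting of differential operators in the work of Jeffries and Singh \cite{JS}, which builds on \cite{Si}.

\section{Preliminaries on deformations}

\subsection{Deformations}
Algebras are associative and unital, and $\otimes=\otimes_k$. Let $R$ be a commutative local Artinian $k$-algebra with maximal ideal $\fm$ and residue field $k$. The main example is $k_n=k[t]/(t^{n+1})$. A \emph{deformation} of $\cA$ over $R$ is a sheaf $\cB$ of flat $R$-algebras with an identification $\cB/\fm\cB=\cA$. It is \emph{trivial} if there is an isomorphism of $R$-algebras $\cB\simeq\cA\otimes R$ which is the identity modulo $\fm$.

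\subsection{Localization}\label{loc}
Let $B$ be a deformation of a commutative algebra $A$, and let $f\in B$ have residue $\bar f$. Since $\ad f$ is nilpotent, the powers of $f$ form an Ore set. The algebra $B[f^{-1}]$ is a deformation of $A_{\bar f}$. These algebras define a deformation of $\cO_{\Spec A}$, and every deformation of $\cO_{\Spec A}$ arises in this way from its global sections. Both statements are checked on the quotients of the $\fm$-adic filtration. Similarly, a graded deformation of a graded algebra $A$ defines a deformation of $\cO_{\Proj A}$.

\subsection{Differential operators}
We write $D_X$ for Grothendieck's sheaf of differential operators, which contains divided powers in characteristic $p$. Let $\cB$ be a deformation of $\cO_X$, acting on itself from the left. As in \cite[Section 9]{Lu}, $D(\cB)$ is the sheaf of $R$-linear endomorphisms $u$ of $\cB$ such that locally, for some $m$,
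$$[b_m,\dots[b_1,[b_0,u]]\dots]=0\quad\text{for all } b_0,\dots,b_m\in\cB .$$
Reduction modulo $\fm$ gives a map $D(\cB)\to D_X$. One says that $\cB$ \emph{induces} a deformation if this map makes $D(\cB)$ a deformation of $D_X$.

\section{Cohomological description of $\exal(\cA,\cM)$ for an arbitrary pair}

Put $\cA^e=\cA\otimes\cA^o$. For a family $\cU$ of open sets, let $\cA_\cU$ and $\cM_\cU$ be the restricted presheaves, and put $\cA^e_\cU=\cA_\cU\otimes\cA_\cU^o$.

If $X$ is a $k$-scheme, let $Y\subset X\times X$ be the union of the sets $U\times U$ with $U$ affine open. For quasiprojective $X$ this is all of $X\times X$. For an admissible pair \cite[Definition 4.7]{Lu}, the local construction of \cite[Section 4]{Lu} gives a quasicoherent sheaf of algebras $\cA^e_Y$ on $Y$ and quasicoherent $\cA^e_Y$-modules $\tilde\cA,\tilde\cM$. Their sections over $U\times U$ are $\cA(U)\otimes\cA(U)^o$, $\cA(U)$ and $\cM(U)$. We use nothing else about admissibility.

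\begin{thm}\label{exal}
Let $\cA$ be a sheaf of $k$-algebras on a topological space $X$, and let $\cM$ be an $\cA$-bimodule.

i) There is a natural exact sequence
\begin{multline*}
\Ext^1_{\cA^e}(\cA,\cM)\to H^1(X,\cM)\to\exal(\cA,\cM)\\
\to\Ext^2_{\cA^e}(\cA,\cM)\to H^2(X,\cM).
\end{multline*}

ii) Let $\cU$ be a basis of $X$ with $H^i(U,\cM)=0$ for $U\in\cU$ and $i>0$. Then $\exal(\cA,\cM)=\exal(\cA_\cU,\cM_\cU)$, and for all $i$
$$H^i(X,\cM)=H^i(\cU,\cM_\cU),\qquad \Ext^i_{\cA^e}(\cA,\cM)=\Ext^i_{\cA^e_\cU}(\cA_\cU,\cM_\cU).$$

iii) For an admissible pair on any $k$-scheme and for all $i$,
$$\Ext^i_{\cA^e}(\cA,\cM)=\Ext^i_{\cA^e_Y}(\tilde\cA,\tilde\cM).$$
\end{thm}

\begin{proof}
i) Let $\Omega_\cA$ be the kernel of the multiplication $\cA\otimes\cA\to\cA$, with the universal derivation $da=a\otimes1-1\otimes a$. Since $\Ext^i_{\cA^e}(\cA^e,\cM)=H^i(X,\cM)$, it suffices to prove that
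\begin{equation}\label{omega}
\exal(\cA,\cM)=\Ext^1_{\cA^e}(\Omega_\cA,\cM).
\end{equation}
Let $\cE$ be a bimodule extension of $\Omega_\cA$ by $\cM$. The pairs $(a,e)$ such that $e$ maps to $da$ form a subalgebra $\cB_\cE$ of the split extension $\cA\oplus\cE$. It is an algebra extension of $\cA$ by $\cM$.

Conversely, for an algebra extension $\cB$ put $\cE_\cB=\cA\otimes_\cB\Omega_\cB\otimes_\cB\cA$. The sequence
$$0\to\cM\xrightarrow{d}\cE_\cB\to\Omega_\cA\to0$$
is exact. On stalks this follows by applying $A^e\otimes_{B^e}-$ to $0\to\Omega_B\to B\otimes B\to B\to0$, because $\Tor_1^{B^e}(A^e,B)=\Tor^B_1(A,A)=M$.

The map $b\mapsto(\bar b,db)$ is a morphism of extensions $\cB\to\cB_{\cE_\cB}$. The derivation $(a,e)\mapsto e$ gives a morphism of extensions $\cE_{\cB_\cE}\to\cE$. So the two constructions are mutually inverse. They are natural in $\cM$, hence linear.

ii), iii) Let $(Z,\cC)$ be a ringed space and $\cW$ a family of open sets. Assume that for each $z\in Z$ the members containing $z$ form a nonempty downward directed family. Let $\cC_\cW$ be a presheaf of algebras on $\cW$ mapping to the restriction of $\cC$. The restriction $j^*$ from $\cC$-modules to $\cC_\cW$-modules has a left adjoint $j_!$, and
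\begin{equation}\label{stalk}
(j_!\cN)_z=\varinjlim_{W\ni z}\ \cC_z\otimes_{\cC_\cW(W)}\cN(W).
\end{equation}
Indeed, both sides commute with colimits and agree on the free presheaves on one section. Moreover $(R^ij^*\cK)(W)=H^i(W,\cK)$. If $j_!$ is exact, then $j^*$ preserves injectives. In that case, for $\cK$ acyclic on every $W\in\cW$,
\begin{equation}\label{adj}
\Ext^i_\cC(j_!\cN,\cK)=\Ext^i_{\cC_\cW}(\cN,j^*\cK).
\end{equation}

For ii) take $Z=X$, $\cC=\cA^e$ and $\cC_\cW=\cA^e_\cU$. Then $j_!$ is sheafification, which is exact. Apply \eqref{adj} to $\cN=\cA^e_\cU$, $\cA_\cU$ and $\Omega_{\cA_\cU}$. In the last case use \eqref{omega}, whose proof also works for presheaves.

For iii) let $\cU$ consist of all affine open sets. Take $Z=Y$, $\cC=\cA^e_Y$, $\cW=\{U\times U:U\in\cU\}$ and $\cC_\cW=\cA^e_\cU$. By prime avoidance, two points of $U\cap U'$ lie in a common affine open subset of $U\cap U'$. So the condition on $\cW$ holds. By quasicoherence the terms of \eqref{stalk} equal $\cO_{Y,z}\otimes_{\cO(W)}\cN(W)$. Hence $j_!$ is exact and $j_!\cA_\cU=\tilde\cA$. Apply \eqref{adj} with $\cK=\tilde\cM$. Finally, $\cM$ is quasicoherent as a left $\cO_X$-module, so ii) applies.
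\end{proof}

After \cite[Corollary 5.6]{Lu} it is asked whether, for an admissible pair on an affine scheme, every extension splits as a sheaf of vector spaces. This fails already for $\cA=\cM=\cO_X$.

\begin{example}
Consider the degeneration of two skew lines
$$B=k_1[x,y,z]/(xy,\ xz,\ y(z-t),\ z(z-t)),\qquad A=B/tB .$$
The relations form a Gr\"obner basis, so $B$ is free over $k_1$ with basis $1,z,x^i,y^i$ ($i\ge1$). The section $z\in A$ is supported at the origin. A splitting of sheaves would lift it to a section $z+tg$, with $g\in A$, supported at the origin. Inverting $x$ shows that $g=0$ on the $x$-axis. Inverting $y$ shows that $g=-1$ on the $y$-axis. This is impossible, since the axes meet.
\end{example}

\section{Induced deformations of differential operators}

In this section $X$ is a smooth variety over an arbitrary field $k$, and $\cB$ is a deformation of $\cO_X$ over $R$. Put $D_R=D_X\otimes R$.

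\begin{defn}
A \emph{differential trivialization} of $\cB$ over $U\subset X$ is an isomorphism of sheaves of $R$-modules $\cB|_U\simeq\cO_U\otimes R$, equal to the identity modulo $\fm$, which turns the left multiplication by each local section $b$ into a section $L_b$ of $D_R$.
\end{defn}

\subsection{Two lemmas about differential trivializations}

\begin{lemma}\label{local}
i) A homomorphism of $R$-algebras $L:\cB|_U\to D_R|_U$ which lifts the inclusion $\cO_U\subset D_U$ defines a differential trivialization $b\mapsto L_b(1)$.

ii) Such homomorphisms exist locally on $X$.
\end{lemma}

\begin{proof}
i) The map is the identity modulo $\fm$, so it is an isomorphism by flatness. Also $L_{bb'}(1)=L_b(L_{b'}(1))$.

ii) Let $U=\Spec A$ have \'etale coordinates $x_1,\dots,x_d$, and put $D=D_X(U)=\bigoplus A\partial^{(\alpha)}$. The Koszul complex of the elements $x_i\otimes1-1\otimes x_i$ resolves the bimodule $A\otimes_{k[x]}A$, of which $A$ is a direct summand. Hence the Hochschild cohomology $HH^\bullet(A,D)$ is a summand of the Koszul cohomology of the operators $[\,\cdot\,,x_i]$ on $D$. We have $[\partial^{(\alpha)},x_i]=\partial^{(\alpha-e_i)}$. So this Koszul complex is the tensor product of $A$ and $d$ two-term complexes with surjective differentials. Thus $HH^2(A,D)=0$.

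The algebra $B=\cB(U)$ is free over $R$. The obstruction to lifting a homomorphism along a small extension of the base therefore lies in $HH^2(A,D)$. So $A\to D$ lifts to $L:B\to D\otimes R$. For $f\in B$ the operator $L_f$ is invertible over $U_{\bar f}$. By \ref{loc}, $L$ extends to a homomorphism of sheaves.
\end{proof}

\begin{lemma}\label{ident}
i) Two differential trivializations differ by a section of $1+\fm D_R$.

ii) A differential trivialization identifies $D(\cB)$ with $D_R$.
\end{lemma}

\begin{proof}
We may work over affine open sets $U=\Spec A$, because a differential operator on a smaller affine open set is determined by its values on $A$. Let $L,L'$ come from two differential trivializations, and let $u\in\End_R(A\otimes R)=\End_k(A)\otimes R$. We claim:
\begin{equation}\label{claim}
\text{if } uL_b-L'_bu\in D_R \text{ for all } b\in\cB(U),\text{ then } u\in D_R .
\end{equation}
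The hypothesis is unchanged when an element of $D_R$ is subtracted from $u$. Suppose that $u\in\End_k(A)\otimes\fm^j$, and let $\bar u$ be a coefficient of its image in $\End_k(A)\otimes\fm^j/\fm^{j+1}$. Then $[\bar u,a]$ is a differential operator for every $a\in A$. Since $A$ is finitely generated, the orders of these operators are bounded. So $\bar u$ is a differential operator, and \eqref{claim} follows by induction on $j$.

This proves i). By induction on the order it also gives $D(\cB)\subset D_R$.

For the opposite inclusion choose finitely many generators $b_i$ of the $R$-algebra $\cB(U)$. Let $N$ bound the orders of the $L_{b_i}$, and put
$$G_s=\sum_{j\ge0}D_X^{\le s+jN}\otimes\fm^j .$$
Then $G_sG_{s'}\subset G_{s+s'}$ and $[G_0,G_s]\subset G_{s-1}$. The $G_s$ exhaust $D_R$ and vanish for $s\ll0$. The algebra $G_0$ contains $L_f$ for all $f\in\cB(U)$, and contains $L_f^{-1}$ over $U_{\bar f}$. So it contains $L_b$ for all local sections $b$. Hence $G_s\subset D(\cB)$ for all $s$.
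\end{proof}

\subsection{A criterion for triviality}

\begin{thm}\label{crit}
i) Every deformation $\cB$ of $\cO_X$ induces a deformation of $D_X$.

ii) The deformation $D(\cB)$ is trivial if and only if $\cB$ has a differential trivialization over $X$. In that case $\cB\to\cO_X$ splits as a map of sheaves of $k$-vector spaces.

iii) If $H^1(X,D_X)=0$, then every induced deformation is trivial.
\end{thm}

\begin{proof}
Part i) and the sufficiency in ii) follow from the two lemmas. If $D(\cB)$ is trivial, apply Lemma \ref{local} i) to the composition $\cB\to D(\cB)\simeq D_R$.

By the lemmas, the differential trivializations form a torsor under $1+\fm D_R$. This sheaf of groups has a finite central series with quotients $D_X\otimes\fm^j/\fm^{j+1}$. If $H^1(X,D_X)=0$, the torsor therefore has a section.
\end{proof}

\begin{cor}\label{first}
The first order deformation of $\cO_X$ attached to a bivector $\pi\in H^0(X,\wedge^2T_X)$ induces the trivial deformation of $D_X$.
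\end{cor}

\begin{proof}
It is the sheaf $\cO_X\otimes k_1$ with the product $ab+t\pi(da,db)$, so the identity map is a differential trivialization.
\end{proof}

\section{An example: a rigid variety}

Let $k=\bbC$. If $H^1(X,T_X)=0$, then all deformations of $\cO_X$ are purely noncommutative in the sense of \cite[Remark 9.12]{Lu}. By Corollary \ref{first}, the order two in the next theorem is the least possible.

\begin{thm}\label{rigid}
For every $m\ge4$ there are a smooth projective variety $X$ of dimension $2m+1$ with $H^1(X,T_X)=0$ and a deformation $\cB$ of $\cO_X$ over $k_2$ such that $D(\cB)$ is a nontrivial deformation of $D_X$.
\end{thm}

\begin{proof}
Let $Q\subset\bbP^{m+1}$ be the quadric $xy=z_1^2+\dots+z_m^2$, and let $\hat Q$ be its punctured affine cone. Let $\cE$ be the bundle on $Q$ of vector fields of degree zero on $\hat Q$. It has rank $m+1$. Put
$$\cV=\cO_Q\,e\oplus\cE,\qquad X=\Proj\Sym\cV .$$

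\noindent{\it Step 1. Rigidity.}
There are exact sequences
$$0\to\cO\to\cE\to T_Q\to0,\qquad 0\to\cE\to\cO(1)^{m+2}\to\cO(2)\to0 .$$
Line bundles on $Q$ have no $H^1$ or $H^2$, and $H^1(T_Q)=0$. Hence $H^1(\cE)$, $H^1(\cE^*)$ and $H^2(\cE(-2))$ vanish. Also $H^1(\cE(-1))=0$, because the partial derivatives of the equation of $Q$ span the linear forms. The sequence
$$0\to\cE(-2)\to\cE(-1)^{m+2}\to\cE^*\otimes\cE\to0$$
now gives $H^1(\cE^*\otimes\cE)=0$. So $H^1(X,T_{X/Q})=H^1(Q,(\cV^*\otimes\cV)/\cO)=0$. Together with $H^1(T_Q)=0$ this gives $H^1(X,T_X)=0$.

\medskip
\noindent{\it Step 2. The deformation.}
Let $\cR$ be the Rees algebra, with parameter $h$, of the sheaf on $Q$ of differential operators of degree zero on $\hat Q$. It is graded and flat over $k[h]$, and $\cR/h\cR=\Sym\cE$. Substitute $h=te$, with $\deg e=1$. Then $\cR\otimes_{k[h]}k_2[e]$ is a graded deformation of $\Sym\cV$. By \ref{loc} it defines a deformation $\cB$ of $\cO_X$.

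Let $X_x$ and $X_y$ be the affine open parts of $\{e\ne0\}$ lying over $\{x\ne0\}$ and $\{y\ne0\}$. The sections of $\cB$ over them are the sections of $\cR/h^3\cR$, with $h=t$. Over $\{x\ne0\}$ the cone has coordinates $(x,z)$, and over $\{y\neq0\}$ it has coordinates $(y,z)$. Placing derivatives to the right of functions in these coordinates gives isomorphisms $\sigma_x,\sigma_y:\cO\otimes k_2\to\cB$ over $X_x$ and $X_y$. By the composition formula for symbols they are differential trivializations.

The vector field $\xi=2z_1\partial_y+x\partial_{z_1}$ is tangent to the cone. Thus $F=t\xi$ is a section of $\cB$ over $X_x\cup X_y$. Let $f$ be its residue.

\medskip
\noindent{\it Step 3. A consequence of triviality.}
Suppose that $D(\cB)$ is trivial. By Theorem \ref{crit} and Lemma \ref{ident}, there are sections $\gamma_x,\gamma_y$ of $1+tD_R$ over $X_x,X_y$ such that $\sigma_x\gamma_x=\sigma_y\gamma_y$ on $X_x\cap X_y$.

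Give $x,z_i,y,t$ the weights $-1,0,1,1$. The maps $\sigma_x,\sigma_y$ preserve weights. So we may replace $\gamma_x,\gamma_y$ by their components of weight zero. The $k_2$-algebra $\cB(X_x)$ is generated by $z_i/x$, $tx\partial_{z_i}$ and $tx\partial_x$, of weights $1,0,1$. Hence all weights of $t\cB(X_x)$ are positive. Since $F$ has weight zero, $\sigma_x\gamma_x(f^a)=F^a$ for all $a\ge0$. Restriction from $X_y$ to $X_x\cap X_y$ is injective, so, as power series in $s$,
\begin{equation}\label{gauge}
\gamma_y(\exp sf)=\sigma_y^{-1}(\exp sF).
\end{equation}

Let $\eta,\zeta_i$ be the symbols of $t\partial_y,t\partial_{z_i}$ in the coordinates $(y,z)$. Then $\cO(X_y)=k[w,\mu,\nu]$, where $w_i=z_i/y$, $\mu=y\eta$ and $\nu_i=y\zeta_i$. Write $|w|^2=\sum w_i^2=x/y$. The flow of $\xi$ for time $\tau$ is
$$z_1\mapsto z_1+\tau x,\qquad y\mapsto y+2\tau z_1+\tau^2x,$$
with $x,z_2,\dots,z_m$ fixed. Take $\tau=st$ and apply this substitution to $\exp((y\eta+\sum z_i\zeta_i)/t)$. We find that the symbol of $\exp sF$ is $\exp(sf+ts^2g)$, where
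$$f=2w_1\mu+|w|^2\nu_1,\qquad g=|w|^2\mu .$$
The coefficient of $t^2$ in \eqref{gauge} thus gives a differential operator $P$ on $k[w,\mu,\nu]$ with
\begin{equation}\label{P}
P(\exp sf)=s^4g^2\exp sf .
\end{equation}

\noindent{\it Step 4. The operator $P$ does not exist.}
Give $w_i$ and $\mu$ degree one, and $\nu_i$ degree zero. By \eqref{P}, $P$ lowers the degree of each $f^a$ by two. So we may replace $P$ by its component of degree $-2$. Write it with derivatives on the left. Then each monomial contains some $\partial_u$ with $u\in\{w_1,\dots,w_m,\mu\}$. After division by $\exp sf$, the identity \eqref{P} is polynomial in $s$. Setting $s=1$ we get
\begin{equation}\label{div}
g^2=\sum_u(\partial_u\phi_u+\phi_u\,\partial_uf)
\end{equation}
for some polynomials $\phi_u$.

Specialize to $\nu=(-\frac12,0,\dots,0)$. Then $f$ becomes a nondegenerate quadratic form in $(w,\mu)$. Let $(C_{uu'})$ be minus the inverse of its Hessian matrix, and define the Gaussian mean
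$$\langle\phi\rangle=\Bigl(\exp\bigl(\tfrac12\textstyle\sum C_{uu'}\partial_u\partial_{u'}\bigr)\phi\Bigr)(0).$$
It satisfies $\langle u\phi\rangle=\sum_{u'}C_{uu'}\langle\partial_{u'}\phi\rangle$, so it kills the right hand side of \eqref{div}. The only nonzero second moments are
$$\langle w_1\mu\rangle=-\tfrac12,\qquad\langle\mu^2\rangle=-\tfrac14,\qquad\langle w_i^2\rangle=1\quad(i\ge2).$$
Put $r=\sum_{i\ge2}w_i^2$. Wick's formula gives $\langle w_1^4\mu^2\rangle=0$, $\langle w_1^2\mu^2\rangle=\frac12$, $\langle r\rangle=m-1$ and $\langle r^2\rangle=m^2-1$. Therefore
$$\langle g^2\rangle=\langle(w_1^2+r)^2\mu^2\rangle=(m-1)-\frac{m^2-1}4=\frac{(m-1)(3-m)}4\ne0 .$$
This contradicts \eqref{div}.
\end{proof}

\section{Deformations of differential operators on flag varieties}

From now on $k$ is algebraically closed and $G$ is a simple simply connected group over $k$. Fix a maximal torus $T$ and the Borel subgroup of the positive roots. The simple roots $\alpha_i$ and the fundamental weights $\omega_i$ are numbered as in Bourbaki. For a nonempty set $\Sigma$ of nodes, let $P_\Sigma$ be the standard parabolic subgroup whose Levi factor omits exactly the nodes in $\Sigma$. Put $X=G/P_\Sigma$ and $\lambda=\sum_{i\in\Sigma}\omega_i$.

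\subsection{The quantum deformation}\label{quantum}
Let $\operatorname{char}k=p>0$. Let $\bU$ be Lusztig's form of the quantum group over $\bbZ[v,v^{-1}]$, and let $V(a\lambda)$ be its Weyl modules. They are free over $\bbZ[v,v^{-1}]$ and specialize at $v=1$ to the Weyl modules of $G$ (see \cite{Lz} and \cite[Chapter H]{Ja}). Consider the maps $V((a+b)\lambda)\to V(a\lambda)\otimes V(b\lambda)$ which match highest weight vectors. Their duals make $S=\bigoplus_{a\ge0}V(a\lambda)^*$ a graded algebra. Specializing $v$ to $1+t\in k_n$, we get a graded deformation $S_n$ of the homogeneous coordinate ring $S_0$ of $X$.

\begin{defn}
The \emph{quantum deformation} $\cB_n$ is the deformation of $\cO_X$ over $k_n$ defined by $S_n$.
\end{defn}

Clearly $\cB_n/t^n\cB_n=\cB_{n-1}$. Let $\bU'\subset\bU$ be the subalgebra generated by the $E_i,F_i,K_i^{\pm1}$. It acts on $S_n$. The element $K_i$ is the automorphism which multiplies vectors of weight $\mu$ by $v^{(\mu,\alpha_i)}$. The elements $E_i,F_i$ are derivations twisted by $K_i^{\pm1}$.

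We extend this action to $\cB_n$. Choose $p^a>n$ and put $q=p^{2a+1}$. For homogeneous $f\in S_n$ the element $f^{p^a}$ is central, because $\ad(f^{p^a})=(\ad f)^{p^a}=0$. It follows that $z=f^{p^{2a}}$ depends only on the residue $\bar f$. As $K_i$ is the identity modulo $t$, it fixes $z$. Hence $E_i(z^p)=pz^{p-1}E_i(z)=0$, and likewise $F_i(z^p)=0$. So $\bU'$ commutes with multiplication by $f^q$, and it acts on
$$\cB_n(X_{\bar f})=\bigl(S_n[f^{-q}]\bigr)_{0}$$
through the numerators. This defines an action on the sheaf $\cB_n$, compatible with change of $n$.

If $f$ is a weight vector, then $\cB_n(X_{\bar f})$ is graded by weights. Since $v^q=1$ in $k_n$, the element $K_i$ still acts on weight $\mu$ by $v^{(\mu,\alpha_i)}$. Every $T$-stable open set is a finite union of such sets $X_{\bar f}$. Using \v{C}ech complexes we conclude that, for every $T$-stable locally closed $Z\subset X$, the local cohomology $H^i_Z(X,\cB_n)$ is a weight module over $\bU'$.

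\subsection{The theorem}

\begin{thm}\label{flag}
i) If $\operatorname{char}k=0$, every induced deformation of $D_X$ is trivial.

ii) Let $\operatorname{char}k=p>0$ and $r=\operatorname{rk}G\ge3$. Assume that $(G,\Sigma)$ is none of
$$(A_r,\{1\}),\quad(A_r,\{r\}),\quad(B_r,\{1\}),\quad(C_r,\{1\}).$$
Then for all large $n$ the map $\cB_n\to\cO_X$ does not split as a map of sheaves of $k$-vector spaces. In particular, $D(\cB_n)$ is a nontrivial deformation of $D_X$.
\end{thm}

The excluded pairs give the projective spaces and the odd dimensional quadrics. Part i) follows from Theorem \ref{crit}, since $H^1(X,D_X)=0$ in characteristic zero (\cite{BB}, \cite{HP}). Part ii) is proved in the next section. We first record a consequence.

\begin{cor}
Let $\operatorname{char}k=p>0$, and let $G$ not be of type $G_2$.

i) Assume that $p>2$ if $G$ is of type $B_2$. Then all induced deformations of $D_{G/B}$ are trivial if and only if $\operatorname{rk}G\le2$.

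ii) Assume that $p>\dim X$. Then all induced deformations of $D_X$ are trivial if and only if $X$ is a projective space, an odd dimensional quadric, $SL_3/B$ or $Sp_4/B$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{flag}. For sufficiency, by Theorem \ref{crit} we need only $H^1(X,D_X)=0$. This is known for projective spaces and $SL_3/B$ \cite{Ha}, for $Sp_4/B$ with $p>2$ (\cite{AK}, \cite{Sa}), and for odd dimensional quadrics with $p\ge\dim X$ \cite{La}.
\end{proof}

\begin{remark}
The proof gives no estimate for $n$. On the varieties of Theorem \ref{flag} ii) it forces $H^1(X,D_X)\ne0$, by Theorem \ref{crit} iii). For even quadrics and $p>2$ this nonvanishing is proved in \cite{Ra}.
\end{remark}

\section{Proof of Theorem \ref{flag}}

Let $J$ be a connected subdiagram of the Dynkin diagram, and let $L\supset T$ be the corresponding Levi subgroup. For $I\subset J$, let $\Phi_I$ be the set of positive roots of $L$ which involve some $\alpha_i$ with $i\in I$. Let $P'_I\subset L$ be the standard parabolic subgroup whose unipotent radical has roots $\Phi_I$. Thus $\Phi_J$ consists of all positive roots of $L$, and $\dim L/P'_I=|\Phi_I|$.

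We consider spaces $N$ graded by a coset of $\bbZ\Phi_J$ in the weight lattice, with finite dimensional weight spaces and with weights bounded above. Call $\ch N$ \emph{tame} if
$$\ch N\cdot\prod_{\beta\in\Phi_J}(1-e^{-\beta})$$
is a finite sum of exponentials.

\subsection{Characters at a generic parameter}
Put $\bbK=k((t))$ and $v=1+t$. Then $v$ is not a root of unity in $\bbK$, so $\bU'$ and $\bU$ have the same specialization to $\bbK$. Let $\bU_{J,\bbK}$ be the subalgebra of this specialization which corresponds to $J$.

\begin{lemma}\label{tame}
Let $N\subset N'$ be weight modules over $\bU_{J,\bbK}$, graded as above. If $\ch N'$ is tame, then so is $\ch N$.
\end{lemma}

\begin{proof}
The Verma module $M(\mu)$ has character $e^\mu\prod_{\beta\in\Phi_J}(1-e^{-\beta})^{-1}$. The quasi-$R$-matrix is defined over $\bbZ[v,v^{-1}]$ \cite[24.1.6]{Lz}. Hence the quantum Casimir operator \cite[6.1]{Lz} specializes to $\bbK$. It commutes with $\bU_{J,\bbK}$ and acts on a highest weight vector of weight $\mu$ by $v^{|\mu+\rho|^2-c}$, where the constant $c$ depends only on the coset. So every simple subquotient of $M(\mu)$ has a highest weight $\mu'$ with $|\mu'+\rho|=|\mu+\rho|$.

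A sphere contains finitely many weights. Therefore the Verma characters and the simple characters are related by a unitriangular matrix with finite diagonal blocks and no entries outside these blocks. So the character of a module is tame exactly when the module has finitely many simple subquotients, counted with multiplicity. This property passes to submodules.
\end{proof}

\subsection{Growth of local cohomology}
Suppose that $I\subset J$ and $j\in J\setminus I$ satisfy the following two conditions.

\smallskip
(a) For each $i\in I$, the path from $j$ to $i$ meets $I$ only in $i$.

(b) $|\Phi_{\{j\}}|<|\Phi_I|$.
\smallskip

\noindent We will use the triples in this table.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
J&I&j&|\Phi_{\{j\}}|&|\Phi_I|\\ \hline
A_3&\{2\}&1&3&4\\
B_3,\ C_3&\{2\}&1&5&7\\
B_3,\ C_3&\{3\}&1&5&6\\
A_r\ (r\ge3)&\{1,r\}&2&2r-2&2r-1
\end{array}
\end{equation}
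Write $\Phi_j=\Phi_{\{j\}}$. Let $X'=L/P'_I$, with base point $x$, and put $d=\dim X'$. The orbit $Y=P'_{\{j\}}x$ is a flag variety of the Levi factor of $P'_{\{j\}}$. It is smooth and closed in $X'$. Let $c$ be its codimension.

\begin{prop}\label{growth}
Let $\cL$ be a globally generated $L$-equivariant line bundle on $X'$. There is a $T$-stable open subset $C\subset Y$ such that

i) the map $N=H^c_Y(X',\cL)\to N'=H^c_C(X',\cL)$ is injective;

ii) $\ch N'$ is tame;

iii) $\ch N$ is not tame.
\end{prop}

\begin{proof}
Let $w$ be the longest element of the Weyl group of $J\setminus\{j\}$. Let $\Omega\subset X'$ be the translate by $w$ of the open cell centred at $x$. It is an affine space whose coordinates have the weights $w\beta$, $\beta\in\Phi_I$. We can choose them so that $C=Y\cap\Omega$ is defined by the coordinates $u_1,\dots,u_c$ with $\beta\in\Phi_I\cap\Phi_j$.

The sheaf $\cH^c_Y(\cL)$ has an exhaustive filtration, by order of pole, whose quotients are vector bundles on $Y$. Its sections over $X'$ and $\Omega$ are $N$ and $N'$. Since $Y$ is irreducible, i) follows.

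Trivialize $\cL$ on $\Omega$ by a weight vector. Then $N'$ has a basis of monomials with negative exponents in $u_1,\dots,u_c$ and nonnegative exponents in the other coordinates. So $\ch N'$ is an exponential times $\prod_{\beta\in\Psi}(1-e^{-\beta})^{-1}$, where
$$\Psi=w(\Phi_I\cap\Phi_j)\ \sqcup\ -w(\Phi_I\setminus\Phi_j).$$
The first part lies in $\Phi_j$ and the second in $\Phi_J\setminus\Phi_j$. Thus $\Psi$ consists of distinct positive roots, and ii) follows.

To prove iii), grade $N'$ by minus the coefficient of $\alpha_j$ in the weight, normalized so that the generator of $\cL$ has degree zero. The $u_i^{-1}$ have positive degrees, and the other coordinates have degree zero. Let $N_{\le m}$ be the part of $N$ of degree at most $m$. Its elements have poles of bounded order along $Y$, so it is finite dimensional.

\medskip
\noindent{\it Step 1. If $\ch N$ is tame, then $\dim N_{\le m}=O(m^{|\Phi_j|})$.}

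Write $\ch N\cdot\prod_{\beta\in\Phi_j}(1-e^{-\beta})=\sum_mg_m$, where $g_m$ is a finite sum of exponentials of degree $m$. The product of the remaining factors $1-e^{-\beta}$ has degree zero, and by tameness it kills $g_m$ for large $m$. The group ring of the weight lattice is a domain, so $g_m=0$ for large $m$. Hence the Hilbert series of $N$ is a polynomial in $s$ divided by $|\Phi_j|$ factors of the form $1-s^a$ with $a>0$. This gives the bound.

\medskip
\noindent{\it Step 2. The determinant of the normal bundle $\cN$ of $Y$ is the restriction of a very ample line bundle $\cO_{X'}(1)$.}

At $x$ the bundle $\cN$ has the weights $-\beta$, $\beta\in\Phi_I\cap\Phi_j$. For $i\in I$ the reflection $s_i$ preserves $\Phi_j$. So the degree of $\det\cN$ on the Schubert line of $i$ is
$$m_i=\sum_{\beta\in\Phi_I\cap\Phi_j}\langle\beta,\alpha_i^\vee\rangle=-\sum_{\beta\in\Phi_j\setminus\Phi_I}\langle\beta,\alpha_i^\vee\rangle .$$
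A root $\beta$ in the last sum does not involve $\alpha_i$, so $\langle\beta,\alpha_i^\vee\rangle\le0$. By (a), one such root is the sum of the simple roots on the path from $j$ to $i$, with $i$ omitted. For this root the inequality is strict. Thus $m_i>0$. A line bundle on $Y$ is determined by these degrees. So we may take for $\cO_{X'}(1)$ the line bundle with degrees $m_i$. It is very ample by \cite[II.8.5]{Ja}.

\medskip
\noindent{\it Step 3. There is a constant $b$ such that $\dim N_{\le bq}\ge q^d/d!$ for all powers $q$ of $p$.}

Let $\mathcal I$ be the ideal of $Y$, and let $\mathcal I^{[q]}$ be its Frobenius power. By Step 2, $\mathcal Ext^c(\cO/\mathcal I,\cO)\simeq(\cO/\mathcal I)(1)$. The Frobenius morphism of $X'$ is flat. Pulling back by its iterates gives
$$\mathcal Ext^c(\cO/\mathcal I^{[q]},\cL)\simeq\cL(q)\otimes\cO/\mathcal I^{[q]} .$$
The left hand side is a subsheaf of $\cH^c_Y(\cL)$, generated over $\Omega$ by $(u_1\cdots u_c)^{-q}$. So its global sections lie in $N_{\le bq}$, where $b$ is the sum of the degrees of the $u_i^{-1}$.

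Let $\fm_y$ be the ideal of a closed point $y\in Y$. Then $\mathcal I^{[q]}\subset\fm_y^q$. The composition
$$H^0(X',\cL(q))\to H^0(X',\cL(q)\otimes\cO/\mathcal I^{[q]})\to\cL(q)\otimes\cO/\fm_y^q$$
is surjective, since $\cO_{X'}(1)$ is very ample and $\cL$ is globally generated. The last space has dimension $\binom{q+d-1}{d}\ge q^d/d!$.

\medskip
By (b) we have $|\Phi_j|<d$. So Steps 1 and 3 prove iii).
\end{proof}

\subsection{Choice of a Levi subgroup}

\begin{lemma}\label{levi}
Let $(G,\Sigma)$ be as in Theorem \ref{flag} ii). There are a nonempty subset $\Sigma_0\subset\Sigma$, a weight $\mu$ in the Weyl group orbit of $\sum_{i\in\Sigma_0}\omega_i$, and a triple $(J,I,j)$ from \eqref{table}, such that $\langle\mu,\alpha_i^\vee\rangle$ equals $1$ for $i\in I$ and $0$ for $i\in J\setminus I$.
\end{lemma}

\begin{proof}
Suppose that some $i\in\Sigma$ has at least two neighbours. Take $\Sigma_0=I=\{i\}$ and $\mu=\omega_i$, and let $J$ consist of $i$ and two of its neighbours. In the remaining cases $\Sigma$ consists of end nodes.

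In type $A_r$ we then have $\Sigma=\{1,r\}$. Take $\Sigma_0=\Sigma$, $\mu=\omega_1+\omega_r$ and the last row of the table.

In types $B_r$ and $C_r$ we have $r\in\Sigma$. Take $\Sigma_0=I=\{r\}$ and $\mu=\omega_r$, and let $J$ consist of the last three nodes.

In types $D$ and $E$, let $i_1,\dots,i_l,b$ be the path from a node $i_1\in\Sigma$ to the branch node $b$. Take $\Sigma_0=\{i_1\}$, $I=\{b\}$ and
$$\mu=s_{i_l}\cdots s_{i_1}\omega_{i_1}=\omega_b-\omega_{i_l}.$$
Let $J$ consist of $b$ and its two neighbours other than $i_l$. This is the first row.

In type $F_4$, let $i\in\Sigma$ have the neighbour $b$. Take $\Sigma_0=\{i\}$, $I=\{b\}$ and $\mu=s_i\omega_i=\omega_b-\omega_i$. Let $J$ be the complement of $i$. This is the third row.
\end{proof}

\subsection{End of the proof}
Choose data as in Lemma \ref{levi}. Let $\pi:X\to X_0=G/P_{\Sigma_0}$ be the projection, so that $R\pi_*\cO_X=\cO_{X_0}$. Let $x\in X_0$ be the $T$-fixed point corresponding to $\mu$. Its $L$-orbit is $X'=L/P'_I$.

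Choose a cocharacter $\gamma$ of $T$ which vanishes on $\alpha_i$ for $i\in J$ and is positive on the other simple roots. Then $X'$ is a component of the fixed locus of $\gamma$. Let $Z\subset X_0$ be its attracting set, of codimension $e$. It is smooth and locally closed, and the limit map $\phi:Z\to X'$ is a bundle of affine spaces. Let $\cL$ be the restriction to $X'$ of the determinant of the normal bundle of $Z$. It is globally generated because $T_{X_0}$ is. The cocharacter $\gamma$ acts on $\cL$ with a single weight $a$.

The weights of $\gamma$ on $\phi_*\cO_Z$ are nonpositive, and the part of weight zero is $\cO_{X'}$. Its weights on the normal bundle of $Z$ along $X'$ are negative. Filtering by order of pole, we see that the part of $\phi_*\cH^e_Z(\cO_{X_0})$ of $\gamma$-weight $a$ is $\cL$. Since $\phi$ is affine, the sheaf $\cH^e_Z(\cO_{X_0})$ has no higher direct images under $\phi$.

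Let $W$ be either of the subsets $Y,C\subset X'$ of Proposition \ref{growth}. Put $\tilde W=\pi^{-1}\phi^{-1}W$, and let $N_n(W)$ be the part of $H^{e+c}_{\tilde W}(X,\cB_n)$ of $\gamma$-weight $a$. The preceding paragraph shows that
$$N_0(Y)=N,\qquad N_0(C)=N' .$$
By \ref{quantum}, the operators $E_i,F_i,K_i^{\pm1}$ with $i\in J$ act on $N_n(W)$. They commute with reduction in $n$ and with the restriction $N_n(Y)\to N_n(C)$.

A splitting of $\cB_n\to\cO_X$ gives one for every smaller $n$. So if the theorem fails, there is a splitting for every $n$. Then $\cB_n\simeq\cO_X\otimes k_n$ as sheaves of $k_n$-modules. Hence $H^{e+c}_{\tilde W}(X,\cB_n)$ is free over $k_n$, and its reduction modulo $t^n$ is $H^{e+c}_{\tilde W}(X,\cB_{n-1})$. The weight spaces are direct summands, so the same holds for each of them. Note that we need neither equivariance of the splittings nor their compatibility for different $n$.

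For each weight $\chi$, the module $\varprojlim_nN_n(W)_\chi$ is therefore free over $k[[t]]$ of finite rank $\dim N_0(W)_\chi$. So
$$N_\bbK(W)=\bigoplus_\chi\ \bbK\otimes_{k[[t]]}\varprojlim_nN_n(W)_\chi$$
is a weight module over $\bU_{J,\bbK}$ with the same character as $N_0(W)$. The map $N_\bbK(Y)\to N_\bbK(C)$ is injective, because on the lattices it is injective modulo $t$. The character $\ch N'$ of the target is tame. By Lemma \ref{tame}, $\ch N$ is tame too. This contradicts Proposition \ref{growth} iii).

Thus $\cB_n\to\cO_X$ does not split for large $n$. By Theorem \ref{crit} ii), the deformation $D(\cB_n)$ is then nontrivial. \qed

\begin{thebibliography}{ABP}

\bibitem[AK]{AK} H.~H.~Andersen, M.~Kaneda, \emph{On the $D$-affinity of the flag variety in type $B_2$}, Manuscripta Math. 103 (2000).

\bibitem[ABP]{ABP} D.~Arinkin, J.~Block, T.~Pantev, \emph{$\star$-quantizations of Fourier--Mukai transforms}, arXiv:1101.0626.

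\bibitem[AB]{AB} A.~Astashkevich, R.~Brylinski, \emph{Non-local equivariant star product on the minimal nilpotent orbit}, Adv. Math. 171 (2002); arXiv:math/0010257.

\bibitem[BB]{BB} A.~Beilinson, J.~Bernstein, \emph{Localisation de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris 292 (1981).

\bibitem[CQ]{CQ} J.~Cuntz, D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995).

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Grothendieck topologies and deformation theory II}, Compositio Math. 106 (1997).

\bibitem[GS]{GS} M.~Gerstenhaber, S.~D.~Schack, \emph{Algebraic cohomology and deformation theory}, in: Deformation theory of algebras and structures and applications, Kluwer, 1988.

\bibitem[Ha]{Ha} B.~Haastert, \emph{\"Uber Differentialoperatoren und $D$-Moduln in positiver Charakteristik}, Manuscripta Math. 58 (1987).

\bibitem[Hi]{Hi} V.~Hinich, \emph{Deformations of sheaves of algebras}, Adv. Math. 195 (2005); arXiv:math/0310116.

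\bibitem[HP]{HP} M.~Holland, P.~Polo, \emph{$K$-theory of twisted differential operators on flag varieties}, Invent. Math. 123 (1996).

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[JS]{JS} J.~Jeffries, A.~K.~Singh, \emph{Differential operators on classical invariant rings do not lift modulo $p$}, arXiv:2006.03029.

\bibitem[KL]{KL} M.~Kashiwara, N.~Lauritzen, \emph{Local cohomology and $D$-affinity in positive characteristic}, C. R. Math. Acad. Sci. Paris 335 (2002); arXiv:math/0210171.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque 345 (2012).

\bibitem[La]{La} A.~Langer, \emph{$D$-affinity and Frobenius morphism on quadrics}, Int. Math. Res. Not. (2008).

\bibitem[LV]{LV} W.~Lowen, M.~Van den Bergh, \emph{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. 198 (2005); arXiv:math/0405227.

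\bibitem[Lu]{Lu} V.~A.~Lunts, \emph{Deformations of quasicoherent sheaves of algebras}, arXiv:math/0105006.

\bibitem[Lz]{Lz} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ra]{Ra} F.~R\k{a}czka, \emph{$D$-affinity of quadrics revisited}, arXiv:2601.13340.

\bibitem[Sa]{Sa} A.~Samokhin, \emph{On the $D$-affinity of flag varieties in positive characteristic}, J. Algebra 324 (2010); arXiv:0906.1555.

\bibitem[Si]{Si} A.~K.~Singh, \emph{$p$-torsion elements in local cohomology modules}, Math. Res. Lett. 7 (2000).

\bibitem[Y1]{Y1} A.~Yekutieli, \emph{Deformation quantization in algebraic geometry}, Adv. Math. 198 (2005); arXiv:math/0310399.

\bibitem[Y2]{Y2} A.~Yekutieli, \emph{Deformations of affine varieties and the Deligne crossed groupoid}, J. Algebra 382 (2013).

\end{thebibliography}

\end{document}
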